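\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\One}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Var}{Var}

\title{A sharp threshold for large patterns of random permutations\\ in substitution-closed classes}
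\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a criticality and finite variance condition, a uniform permutation of size $n$ in a substitution-closed class converges to a biased Brownian separable permuton. This means that the pattern formed by $k$ random points converges in law for each fixed $k$. We let $k$ grow with $n$. Under a fourth moment condition, which holds throughout the standard regime, the total variation distance between the pattern and a sample of the permuton is $O(k/\sqrt n)$. It passes from $0$ to $1$ along an explicit profile when $k$ is of order $\sqrt n$. Under finite variance alone, we prove a general error bound and find the exact threshold at which the pattern stops being separable.
\end{abstract}

\section{Introduction}

\subsection{Patterns of uniform permutations in classes: background and overview}

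Bassino, Bouvel, F\'eray, Gerin and Pierrot \cite{Sep} proved that uniform separable permutations converge to a random permuton, the Brownian separable permuton. Together with Maazoun \cite{Univ}, they showed by singularity analysis that a biased version of it is the limit of many substitution-closed classes. Borga, Bouvel, F\'eray and Stufler \cite{BBFS} removed the analytic regularity assumptions. They only require an associated Galton--Watson tree to be critical with finite variance. Related limit theorems are now known for finitely specified classes \cite{Dich}, for graphs \cite{Lenoir} and for heavy-tailed substitution schemes \cite{Stufler}; see the survey \cite{BFW}.

Permuton convergence is equivalent to the convergence of the pattern formed by a \emph{fixed} number $k$ of random points. It gives no error bound, and it does not say how large $k$ can be before the permuton ceases to describe the permutation. To our knowledge, this range has not been determined for any of these classes, including separable permutations. (The rates in \cite{Maga} concern a different problem, the best approximation of a given permuton.)

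We strengthen the scaling limit theorem \cite[Thm.~1.1]{BBFS} in two ways.
\begin{itemize}
\item Under a fourth moment condition, we show that the range of validity is exactly $k=o(\sqrt n)$, and we compute the total variation distance asymptotically whenever $k\to\infty$ (Theorem~\ref{thm:profile}). This covers the whole standard regime of \cite{Univ}.
\item Under the hypothesis of \cite{BBFS} and nothing more, we give an explicit error bound and an explicit obstruction. They match when the simple permutations of the class have a positive density of non-separable patterns of size four (Theorem~\ref{thm:general}).
\end{itemize}

\subsection{Substitution-closed classes and their permuton limit}

The substitution $\theta[\nu^{(1)},\dots,\nu^{(d)}]$ inflates the $i$-th point of $\theta$ into a copy of $\nu^{(i)}$. A permutation of size at least $4$ is \emph{simple} if it is not a substitution of smaller ones. A permutation is \emph{separable} if it can be built from $12$ and $21$ by substitutions, or equivalently if it avoids $2413$ and $3142$ \cite{BBL}.

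Throughout, $\cC$ is a permutation class that is closed under substitution, contains $12$ and $21$, and does not contain all permutations. Let $\cS$ be its set of simple permutations, and let $\cS(t)=\sum_{\alpha\in\cS}t^{|\alpha|}$ have radius of convergence $\rho_\cS$. We always assume the hypothesis of \cite[Thm.~1.1]{BBFS}, in the following form:
\begin{equation}\label{H}\tag{H}
\text{there is }\kappa\in(0,\rho_\cS]\text{ such that }\quad
\cS'(\kappa)=\frac{2}{(1+\kappa)^2}-1\quad\text{and}\quad \cS''(\kappa)<\infty .
\end{equation}
For a permutation $\theta$ of size $d\ge2$, let $\occ(\theta,\alpha)$ count its occurrences in $\alpha$, and put
\[
\Occ_\theta(t)=\sum_{\alpha\in\cS}\occ(\theta,\alpha)\,t^{|\alpha|-d},\qquad
\Lambda_\theta(t)=\Occ_\theta(t)+\One[\theta\text{ monotone}]\,\frac{(-1)^d}{(1+t)^{d+1}} .
\]
We also set
\[
\lambda_\theta=\Lambda_\theta(\kappa),\quad \lambda=\lambda_{12}+\lambda_{21},\quad
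p(t)=\frac{\Lambda_{12}(t)}{\Lambda_{12}(t)+\Lambda_{21}(t)},\quad p=p(\kappa)\in(0,1),\quad q=1-p .
\]
The generating series of $\cC$ is denoted by $T(z)=\sum_m T_mz^m$, and its radius of convergence by $\rho$.

Let $\bm\nu_n$ be uniform among the permutations of size $n$ in $\cC$, and let $\bm\pi_{n,k}$ be its pattern on an independent uniform set of $k$ positions. Next, take a uniform binary plane tree with $k$ leaves. Label its internal vertices independently by $12$ with probability $p$ and by $21$ otherwise, and perform the substitutions. The result $\bm\beta^{(p)}_k$ has the law of a $k$-point sample of the biased Brownian separable permuton $\bm\mu^{(p)}$ \cite[Sec.~5.1]{BBFS}. We study
\[
D_{n,k}=\dtv\big(\bm\pi_{n,k},\bm\beta_k^{(p)}\big).
\]
Both families are consistent under deletion of a uniform point, so $D_{n,k}$ is nondecreasing in $k$. The theorem of \cite{BBFS}, that $\bm\nu_n$ converges to $\bm\mu^{(p)}$, is equivalent to $D_{n,k}\to0$ for every fixed $k$.

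\subsection{The square-root threshold}

Suppose that $\cS''''(\kappa)<\infty$. Let $a\ge0$ be the explicit constant in \eqref{eq:a} below, and let
\begin{equation}\label{eq:Psi}
b=\frac{\rho\,(\lambda_{2413}+\lambda_{3142})}{\lambda^2},\qquad
\Psi(x)=\E\Big(1-e^{\,ax\bm Z-a^2x^2/2-bx^2}\Big)_+ ,
\end{equation}
where $\bm Z$ is a standard Gaussian variable.

\begin{theorem}\label{thm:profile}
Assume \eqref{H} and $\cS''''(\kappa)<\infty$. There is a constant $C$ such that $D_{n,k}\le Ck/\sqrt n$ for all $1\le k\le n$. Along any sequence of pairs $k\le n$ with $k\to\infty$,
\begin{equation}\label{eq:main}
D_{n,k}=\Psi\Big(\frac{k}{\sqrt n}\Big)+o\Big(\min\Big(1,\frac k{\sqrt n}\Big)\Big).
\end{equation}
Moreover $a+b>0$. Hence, as $n\to\infty$, we have $D_{n,k}\to0$ if and only if $k/\sqrt n\to0$, and $D_{n,k}\to1$ if and only if $k/\sqrt n\to\infty$.
\end{theorem}

Note that $\Psi(x)=ax/\sqrt{2\pi}+O(x^2)$ near $0$. So if $a>0$, the distance has exact order $\min(1,k/\sqrt n)$, uniformly over $k_0\le k\le n$ for some constant $k_0$.

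\begin{example}\label{ex:sep}
For separable permutations, $\kappa=\sqrt2-1$, $\rho=\kappa^2$, $\lambda=2^{-1/2}$ and $\lambda_{123}=\lambda_{321}=-1/4$. This gives $b=0$ and $a=2^{-1/4}(\sqrt2-1)$. If $k\sim x\sqrt n$, then
\[
D_{n,k}\longrightarrow \PP\big(|\bm Z|\le 2^{-5/4}(\sqrt2-1)\,x\big).
\]
\end{example}

\subsection{Thresholds without the fourth moment}

For $0<r\le1$, let $\bm\alpha^{r}$ be the pattern obtained by keeping each point of $\alpha$ independently with probability $r$. For $0<\delta\le1$ define
\[
\eta(\delta)=\delta+\frac1\delta\sum_{\alpha\in\cS}\kappa^{|\alpha|}\min(1,|\alpha|^2\delta)^2,\qquad
\gamma(\delta)=\frac1\delta\sum_{\alpha\in\cS}\kappa^{|\alpha|}\,\PP\big(\bm\alpha^{\sqrt\delta}\text{ is not separable}\big).
\]
A non-separable pattern has at least four points, so $\gamma\le\eta$. By \eqref{H} and dominated convergence, $\eta(\delta)\to0$ as $\delta\to0$. If $\cS\neq\emptyset$, then $\gamma(\delta)/\delta$ is bounded away from $0$. Finally, put $p_{n,k}=p\big(T(\rho(1-k/n))\big)$.

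\begin{theorem}\label{thm:general}
Assume \eqref{H}, and let $8\le k=k_n\le n$.
\begin{enumerate}[(i)]
\item There is a constant $C$, depending only on $\cC$, such that
\[
\dtv\big(\bm\pi_{n,k},\bm\beta_k^{(p_{n,k})}\big)\le C\sqrt{k\,\eta(k/n)},\qquad
D_{n,k}\le C\sqrt{k\,\eta(k/n)}+C\sqrt k\,|p_{n,k}-p| .
\]
\item As $n\to\infty$, the pattern $\bm\pi_{n,k}$ is separable with high probability if and only if $k\,\gamma(k/n)\to0$. Moreover, $D_{n,k}\to0$ always requires $k=o(\sqrt n)$.
\item Suppose that $\cS\ne\emptyset$ and that, for some $c>0$ and all $m$,
\begin{equation}\label{eq:ND}
\sum_{\alpha\in\cS,\,|\alpha|=m}\big(\occ(2413,\alpha)+\occ(3142,\alpha)\big)\ge c\binom m4\,\#\{\alpha\in\cS:|\alpha|=m\}.
\end{equation}
Then $D_{n,k}\to0$ if and only if $k\,\eta(k/n)+k\,(p_{n,k}-p)^2\to0$.
\end{enumerate}
\end{theorem}

For fixed $k$, part (i) gives back \cite[Thm.~1.1]{BBFS}, with a rate.

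\subsection{Proof methodology}

The proof in \cite{BBFS}, following Aldous \cite{CRT}, rests on the fact that the tree spanned by $k$ random leaves is binary with high probability. However, even for separable permutations this tree has about $k^{3/2}n^{-1/2}$ ternary vertices. A comparison of trees therefore stops at $k\approx n^{1/3}$.

We can go further because every permutation of size $3$ is separable, so the pattern does not show where the ternary vertices are. They only bias local statistics whose fluctuations have order $\sqrt k$. The bias becomes visible when $k\approx\sqrt n$, and it produces the constant $a$. On the same scale, vertices carrying $2413$ or $3142$ appear, and they produce $b$.

To make this rigorous we randomize $n$, as in a Boltzmann model \cite{DFLS}. The law of the spanned tree is then a product of generating series of the kind used in \cite{Univ}. The density of the pattern with respect to the Brownian sample is an average of polymer partition functions, which we control by a cluster expansion \cite{Dob,KP}. This yields a Gaussian approximation of the density, in the spirit of local asymptotic normality \cite{LY}. A smoothing argument shows that fixing the size again has a negligible effect.

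\subsection{Interpretation of the assumptions on $\cS$}

Condition \eqref{H} says that the offspring distribution of \cite{BBFS} is critical with finite variance, and $\cS''''(\kappa)<\infty$ says that it has a fourth moment. Both hold in the standard regime $\cS'(\rho_\cS)>2(1+\rho_\cS)^{-2}-1$, where $\kappa<\rho_\cS$. This regime contains all classes with finitely many simple permutations, and many others \cite[Sec.~1.4]{Univ}.

Heavier tails can lower the threshold. Suppose that \eqref{eq:ND} holds and that the number of simple permutations of size $m$ has order $\kappa^{-m}m^{-1-\chi}$, with $2<\chi<4$. With $\delta=k/n\to0$, the quantity $\eta(\delta)$ has order $\delta^{\chi/2-1}$, while $(p_{n,k}-p)^2=O(\delta^{\min(1,\chi-2)}\log^2\delta)$ is smaller. By Theorem~\ref{thm:general}, the threshold is then $n^{1-2/\chi}$.

When both the fourth moment condition and \eqref{eq:ND} fail, our two bounds need not match, and we do not determine the threshold for $D_{n,k}$.

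\subsection{Outline of the paper}

Section~\ref{sec:trees} counts permutations according to the tree spanned by marked points. Section~\ref{sec:boltz} studies the model of random size, and Section~\ref{sec:cond} the effect of fixing the size. Section~\ref{sec:binary} compares spanned trees with binary trees. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, and Theorem~\ref{thm:profile} in Section~\ref{sec:window}.

\subsection{Notation}

Random objects are written in bold. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ depending only on $\cC$, and $x\asymp y$ if $x\lesssim y\lesssim x$. Sums over $\alpha$ range over $\cS$. The Catalan number $\Cat_{d-1}$ counts binary trees with $d$ leaves. For a function $g$ on $\mathbb Z$, we put $\nabla g(m)=g(m+1)-g(m)$.

\section{Induced trees and their generating series}\label{sec:trees}

\subsection{Canonical trees and induced trees}

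A \emph{substitution tree} $\tau$ is a rooted plane tree in which each internal vertex $v$ has outdegree $d_v\ge2$ and carries a permutation $\theta_v$ of size $d_v$. Performing the substitutions gives a permutation $\perm(\tau)$. It is separable if and only if all the $\theta_v$ are. Increasing labels are said to have sign $+$, and decreasing labels sign $-$.

By Albert and Atkinson \cite{AA} (see \cite[Sec.~2.2]{BBFS}), $\perm$ is a bijection onto $\cC$ from the set of \emph{canonical trees}. These are the substitution trees whose labels are monotone or in $\cS$, and in which no two adjacent vertices have the same sign.

Let $\nu\in\cC$, and mark a set $I$ of $k\ge1$ leaves of its canonical tree. Call a vertex \emph{active} if its subtree contains a marked leaf. The \emph{induced tree} $\tau$ of $(\nu,I)$ consists of the marked leaves and the vertices with at least two active children, with the inherited genealogy. The label $\theta_v$ is the pattern of the original label on the active children. Thus $\perm(\tau)=\pat_I(\nu)$, the pattern of $\nu$ on $I$.

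We also record in $\tau$ whether the original label of $v$ is monotone or simple, and call $v$ \emph{linear} or \emph{prime} accordingly. The \emph{type} of a linear vertex is its sign. Prime vertices and leaves have type $0$.

\subsection{Enumeration}

Put $P=T/(1+T)$ and $\Lambda(t)=2t^2/(1+t)+\cS(t)$. Then $\Lambda'(\kappa)=1$ and $\Lambda''(\kappa)=2\lambda$. For an induced tree $\tau$ with $k$ leaves, let $W_\tau(z)$ be the sum of $z^{|\nu|-k}$ over the pairs $(\nu,I)$ with induced tree $\tau$. The next lemma is a form of the decomposition in \cite{Univ}.

\begin{lemma}\label{lem:W}
We have $T=z+\Lambda(T)$. The series $W_\tau$ is the product of the following series, all of which have nonnegative coefficients:
\begin{itemize}
\item $\Occ_{\theta_v}(T)$ for each prime vertex $v$, and $(1+T)^{d_v+1}$ for each linear vertex $v$;
\item an edge series $U_{ij}$ for each vertex, where $j$ is its type and $i$ is the type of its parent ($i=0$ for the root), given by
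\[
U_{00}=T'=P'(1+T)^2,\quad U_{0\pm}=U_{\pm0}=P',\quad U_{\pm\mp}=\frac{P'}{(1+T)^2},\quad U_{\pm\pm}=\frac{P'-1}{(1+T)^2}.
\]
\end{itemize}
Consequently, if $\tau$ has $|\tau|$ vertices and $e(\tau)$ edges between linear vertices of equal sign,
\begin{equation}\label{eq:W}
W_\tau=(T')^{|\tau|}\Big(1-\frac{(1+T)^2}{T'}\Big)^{e(\tau)}\prod_{v\text{ prime}}\Occ_{\theta_v}(T)\prod_{v\text{ linear}}(1+T)^{-d_v-1}.
\end{equation}
\end{lemma}

\begin{proof}
Allow canonical trees to have extra leaves of type $j\in\{0,+,-\}$ and weight $h_j$, where a leaf of type $\pm$ cannot be the child of a vertex of the same sign. Let $\tilde T$ count these trees, and let $\tilde P_\pm$ count those whose root does not have type $\pm$. Decomposing at the root gives
\[
\tilde T-\tilde P_\pm=h_\pm+\frac{\tilde P_\pm^2}{1-\tilde P_\pm},\qquad
\tilde T=z+h_0+(\tilde T-\tilde P_+)+(\tilde T-\tilde P_-)+\cS(\tilde T).
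\]
The first equation says that $\tilde P_\pm=(\tilde T-h_\pm)/(1+\tilde T-h_\pm)$. At $h=0$ we get $\tilde P_\pm=P$ and $T=z+\Lambda(T)$. Differentiating at $h=0$ shows that $\partial_{h_j}\tilde T=U_{0j}$ and $\partial_{h_j}\tilde P_\pm=U_{\pm j}$. So $U_{ij}$ counts the trees with one hole that fit between a parent of type $i$ and a descendant of type $j$.

Now cut the canonical tree of $\nu$ at the vertices of $\tau$. We obtain one such tree with a hole for each vertex, together with the original label and the inactive children of each internal vertex. For a prime vertex the latter data are counted by $\Occ_{\theta_v}(T)$. For a linear vertex they form $d_v+1$ sequences, each counted by $1/(1-P)=1+T$. Finally, \eqref{eq:W} follows because a linear vertex contributes a factor $(1+T)^{-2}$ to each of its $d_v+1$ edge series.
\end{proof}

\subsection{Behaviour near the singularity}

For the rest of the paper, $\delta_0>0$ is a small constant depending on $\cC$. For $0<\delta\le\delta_0$ we write
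\[
z=\rho(1-\delta),\qquad t=T(z),\qquad s=\kappa-t,\qquad \eps=1/T'(z)=1-\Lambda'(t),\qquad \eta=\eta(\delta).
\]

\begin{lemma}\label{lem:sing}
We have $T(\rho)=\kappa$, and $T_m\asymp[z^m]P\asymp\rho^{-m}m^{-3/2}$ for $m\ge1$. As $\delta\to0$,
\begin{equation}\label{eq:s}
s\sim\sqrt{\rho\delta/\lambda},\qquad \eps\sim2\lambda s .
\end{equation}
Moreover, $|P'(y)|\lesssim|\rho-y|^{-1/2}$ for all complex $y$ with $|y|<\rho$.
\end{lemma}

\begin{proof}
We use the following facts from \cite[Sec.~3]{BBFS}. One has $P=z+Q(P)$, where $Q(u)=\frac{u^2}{1-u}+\cS(\frac u{1-u})$. For $t_0=\kappa/(1+\kappa)$ one has $Q'(t_0)=1$ and $Q''(t_0)<\infty$. The series $P(\rho y)/t_0$ is the probability generating function of the number of leaves of a critical Galton--Watson tree with finite variance. Finally, $T_m\sim(1-t_0)^{-2}[z^m]P$. By \cite[Thm.~8.1]{Kor}, this tree has $m$ leaves with probability asymptotic to a positive multiple of $m^{-3/2}$. This proves the first sentence. Expanding $z=t-\Lambda(t)$ and $1-\Lambda'(t)$ at $\kappa$ gives \eqref{eq:s}.

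The function $P$ is continuous on $|y|\le\rho$. Its coefficients are positive, so $|P(y)|<t_0$ for $y\neq\rho$. Hence $P'=1/(1-Q'(P))$ is bounded outside any neighbourhood of $\rho$. Since $Q$ is $C^2$ on the closed disc of radius $t_0$, as $y\to\rho$ we have
\[
\rho-y\sim\tfrac12Q''(t_0)(t_0-P(y))^2,\qquad 1-Q'(P(y))\sim Q''(t_0)(t_0-P(y)).
\]
The last claim follows.
\end{proof}

\section{Marked permutations of random size}\label{sec:boltz}

Under $\PP_{z,k}$, we choose a pair $(\nu,I)$ with $\nu\in\cC$ and $|I|=k$, with probability proportional to $z^{|\nu|}$. Let $\bm N$ be the size of the permutation, $\bm\tau$ the induced tree and $\bm\pi=\perm(\bm\tau)$. The law of $\bm\tau$ is proportional to $W_\tau(z)$. Given $\bm N=n$, the pattern $\bm\pi$ has the law of $\bm\pi_{n,k}$.

\subsection{The size}

Put $F(x)=T(z+\rho\delta x)-T(z)=\sum_{j\ge1}f_jx^j$. Then $F(1)=s$, and
\begin{equation}\label{eq:lawN}
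f_j=\sum_mT_m\rho^m\,\PP(\Bin(m,\delta)=j),\qquad
\PP_{z,k}(\bm N=m)=\frac{T_m\rho^m\,\PP(\Bin(m,\delta)=k)}{f_k}.
\end{equation}

\begin{lemma}\label{lem:F}
Uniformly in $j,d\ge1$ and $\delta\le\delta_0$, we have $f_j\asymp\delta^{1/2}j^{-3/2}$ and $[x^j]F^d\lesssim d\,s^dj^{-3/2}$.
\end{lemma}

\begin{proof}
Let $\bm m$ have the negative binomial law $\PP(\bm m=m)=\delta\,\PP(\Bin(m,\delta)=j)$, so that $f_j\asymp\delta^{-1}\E\bm m^{-3/2}$. We have $\E\bm m\le(j+1)/\delta$, and $\E\frac1{\bm m(\bm m-1)}=\frac{\delta^2}{j(j-1)}$ if $j\ge2$. Jensen's inequality gives both bounds for $j\ge2$. For $j=1$ we have directly $f_1\asymp\delta\sum_mm^{-1/2}(1-\delta)^m\asymp\delta^{1/2}$.

The second estimate is a local large deviation bound of a classical kind \cite{Doney}; we prove it to get uniformity in $\delta$. Let $\bm J_d$ be a sum of $d$ independent variables with law $f_j/s\asymp j^{-3/2}$ and characteristic function $\phi$. Put $A_d(x)=\sup_{i\ge x}\PP(\bm J_d=i)$ for $x>0$. We must show that $A_d(j)\lesssim dj^{-3/2}$. For $|u|\le\pi$,
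\[
1-|\phi(u)|^2\gtrsim\sum_{1\le j\le\pi/|u|}j^{-3/2}(1-\cos ju)\gtrsim|u|^{1/2}.
\]
Fourier inversion gives $A_d\lesssim d^{-2}$, which settles the case $d^2\ge j$.

Next, exchangeability gives $i\,\PP(\bm J_d=i)=d\sum_hh\,\PP(\bm J_1=h)\PP(\bm J_{d-1}=i-h)$. Splitting the sum at $h=i/2$, we get
\[
A_d(x)\lesssim dx^{-3/2}+dx^{-1/2}A_{d-1}(x/2),\qquad A_0=0 .
\]
If $d^2<j$, we apply this three times (or $d$ times if $d\le3$) and obtain
$A_d(j)\lesssim dj^{-3/2}+(dj^{-1/2})^3d^{-2}=2dj^{-3/2}$.
\end{proof}

The natural scale for the fluctuations of $\bm N$ is
\[
\sigma=\sqrt k/\delta .
\]

\begin{lemma}\label{lem:size}
If $\delta=k/n\le\delta_0$, then $\PP_{z,k}(\bm N=n)\asymp1/\sigma$. Suppose moreover that $k\to\infty$ and $k/n\to0$, and fix $h\in\mathbb R$. Then $z_h:=ze^{h/\sigma}$ equals $\rho(1-\delta_h)$ with $\delta_h\sim\delta$, and $M_h:=\E_{z,k}\,e^{h(\bm N-n)/\sigma}$ stays bounded.
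\end{lemma}

\begin{proof}
Since $\PP(\Bin(n,k/n)=k)\asymp k^{-1/2}$, the first claim follows from \eqref{eq:lawN} and Lemma~\ref{lem:F}. We have $n\delta_h=k+O(\sqrt k)$, so $\PP_{z_h,k}(\bm N=n)$ also has order $1/\sigma$, with constants depending on $h$. It remains to note that $M_h=\PP_{z,k}(\bm N=n)/\PP_{z_h,k}(\bm N=n)$.
\end{proof}

\subsection{Vertices of large outdegree}

\begin{lemma}\label{lem:count}
Let $k\ge1$ and $|\theta|=d\ge2$. Under $\PP_{z,k}$, the expected number of prime vertices of $\bm\tau$ with label $\theta$ is $\lesssim\frac k\delta\,s^d\Occ_\theta(t)$. There is $c_0>0$ such that the matching lower bound holds for $d\le c_0\sqrt k$. The expected number of linear vertices of outdegree $d$ is $\lesssim\frac k\delta(2s)^d$.
\end{lemma}

\begin{proof}
Give weight $\rho\delta x$ to marked leaves and $z$ to the others, and cut the canonical tree at a distinguished prime vertex with induced label $\theta$. The part containing the root is counted by $T'(z+\rho\delta x)=F'(x)/(\rho\delta)$, and each active child by $F(x)$. The expectation is therefore
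\[
\frac{\Occ_\theta(t)}{\rho\delta f_k}\,[x^k]F'F^d=\frac{\Occ_\theta(t)}{\rho\delta f_k}\,\frac{k+1}{d+1}\,[x^{k+1}]F^{d+1}.
\]
Lemma~\ref{lem:F} gives the upper bound. It also gives $[x^k]F'F^d\gtrsim\delta^{1/2}k^{-1/2}s^d\,\PP(\bm J_d\le k)$. The lower bound follows, since $\PP(\bm J_d>k)\le d\,\E\min(\bm J_1,k)/k\lesssim d/\sqrt k$.

For a linear vertex, $\Occ_\theta(t)$ is replaced by $(1+t)^{d+1}\le2^{d+1}$. In the other factors $T$ is replaced by $P$, which has smaller coefficients.
\end{proof}

Since $s+t=\kappa$, these bounds have a simple interpretation:
\begin{equation}\label{eq:thin}
s^{|\theta|}\Occ_\theta(t)=\sum_\alpha\kappa^{|\alpha|}\,\PP(\bm\alpha^{s/\kappa}=\theta).
\end{equation}
The Cauchy--Schwarz inequality and $\cS''(\kappa)<\infty$ give
\begin{equation}\label{eq:CS}
\sum_\alpha\kappa^{|\alpha|}|\alpha|\min(1,|\alpha|^2\delta)\lesssim\sqrt{\delta\eta}.
\end{equation}
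In particular,
\begin{equation}\label{eq:der}
\sum_{d\ge2}\frac{s^d}{d!}\,\cS^{(d+1)}(t)=\sum_\alpha|\alpha|\kappa^{|\alpha|-1}\PP\big(\Bin(|\alpha|-1,s/\kappa)\ge2\big)\lesssim\sqrt{\delta\eta}.
\end{equation}
Let $\cT_j$ be the set of induced trees with $k$ leaves in which all prime vertices have outdegree at most $j$.

\begin{corollary}\label{cor:count}
We have $\PP_{z,k}(\bm\tau\notin\cT_3)\lesssim k\eta$, and
\[
\E_{z,k}\sum_{v\text{ internal}}(d_v-2)\lesssim k\sqrt\eta,\qquad
\E_{z,k}\sum_{v\text{ prime}}\frac{\Occ'_{\theta_v}(t)}{\Occ_{\theta_v}(t)}\lesssim k\sqrt{\eta/\delta}.
\]
If $\cS''''(\kappa)<\infty$, then $\eta\asymp\delta$, and $\PP_{z,k}(\bm\tau\notin\cT_4)=o(k\delta)$ as $\delta\to0$.
\end{corollary}

\begin{proof}
Sum the bounds of Lemma~\ref{lem:count}, using \eqref{eq:thin}. With $y=|\alpha|\sqrt\delta$, the size of $\bm\alpha^{s/\kappa}$ is at least $4$ with probability $\lesssim\min(1,y)^4$. This gives the first bound. We also have $\E(|\bm\alpha^{s/\kappa}|-2)_+\lesssim y\min(1,y^2)$. This and \eqref{eq:CS} give the second bound, the linear vertices contributing $O(k\sqrt\delta)$. The third bound follows from \eqref{eq:der}, because $\sum_{|\theta|=d}\Occ_\theta=\cS^{(d)}/d!$. The last claim follows from $\min(1,y)^5\le y^4\min(1,y)$ by dominated convergence.
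\end{proof}

\section{Conditioning on the size}\label{sec:cond}

If $A$ is a series with nonnegative coefficients, the \emph{variable of $A$} is the integer random variable with generating function $y\mapsto A(zy)/A(z)$. Its mean is $zA'(z)/A(z)$. Given $\bm\tau$, the quantity $\bm N-k$ is a sum of independent variables of this kind, one for each factor in Lemma~\ref{lem:W}.

\subsection{A smoothing estimate}

Let $\bm Y$ be the variable of $P'$, and let $g$ be the mass function of a sum of $k$ independent copies of $\bm Y$. By Lemma~\ref{lem:sing}, $\PP(\bm Y=j)\asymp\delta^{1/2}(j+1)^{-1/2}(1-\delta)^j$. Hence $\E\bm Y\asymp\delta^{-1}$, $\Var\bm Y\asymp\delta^{-2}$ and $\E\bm Y^3\lesssim\delta^{-3}$.

\begin{lemma}\label{lem:smooth}
For $k\ge8$ and $j\in\{0,1,2\}$ we have $\|\nabla^jg\|_\infty\lesssim\sigma^{-1-j}$. For each fixed $A$ and all large $k$, the function $\sigma g$ is bounded below on $\{m:|m-k\E\bm Y|\le A\sigma\}$ by a positive constant depending on $A$.
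\end{lemma}

\begin{proof}
Let $\phi(u)=P'(ze^{iu})/P'(z)$. By Lemma~\ref{lem:sing}, there is $C_1$ such that
\[
|\phi(u)|\le\tfrac12(C_1\delta/|u|)^{1/2}\qquad\text{for }C_1\delta\le|u|\le\pi .
\]
We may assume that $2C_1\delta_0\le\pi$. Every characteristic function satisfies $1-|\phi(2u)|^2\le4(1-|\phi(u)|^2)$. Iterating this gives $1-|\phi(u)|^2\gtrsim u^2/\delta^2$ for $|u|\le C_1\delta$. Therefore
\[
\|\nabla^jg\|_\infty\le\int_{-\pi}^{\pi}|u|^j|\phi(u)|^k\,du\lesssim\sigma^{-1-j}+2^{-k}\delta^{1+j}\lesssim\sigma^{-1-j}.
\]
By the Berry--Esseen theorem, the standardized sum is within Kolmogorov distance $O(k^{-1/2})$ of a Gaussian. Its variance has order $\sigma^2$. Averaging $g$ over intervals of length $\lceil\sigma k^{-1/4}\rceil$ and using the bound on $\nabla g$, we see that $g$ is uniformly within $o(1/\sigma)$ of the corresponding Gaussian density. This proves the second claim.
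\end{proof}

\subsection{The size is almost independent of the induced tree}

Put $g_\tau(m)=\PP_{z,k}(\bm N=m\mid\bm\tau=\tau)$.

\begin{lemma}\label{lem:couple}
Let $k\ge8$. Then $\|g_\tau\|_\infty\lesssim1/\sigma$ for every $\tau$. There is a deterministic mass function $g^\circ$ such that
\[
\E_{z,k}\big\|\nabla^j(g_{\bm\tau}-g^\circ)\big\|_\infty\lesssim\sigma^{-1-j}\sqrt{k\eta},\qquad j=0,1 .
\]
\end{lemma}

\begin{proof}
The edge series of each of the $k$ leaves is $P'$ or $P'(1+T)^2$. Extracting these $k$ factors $P'$, we can write
\begin{equation}\label{eq:R}
g_\tau(m)=\E\,g(m-k-\bm R_\tau),
\end{equation}
where $\bm R_\tau$ is the sum of the variables of the remaining factors. This proves the first bound. Let $\bm R^\circ$ be a sum of $k-1$ independent copies of $\bm Y$, and put $g^\circ(m)=\E\,g(m-k-\bm R^\circ)$. We couple $\bm R_\tau$ with $\bm R^\circ$ term by term.

The variable of $1+T$ has mean $O(\delta^{-1/2})$. The variable of $P'-1$ is $\bm Y$ conditioned to be positive. It dominates $\bm Y$ stochastically, and the two means differ by $\E\bm Y/(P'(z)-1)=O(\delta^{-1/2})$. Products of series correspond to independent sums. Hence the variable of any $U_{ij}$ can be coupled with $\bm Y$ at mean distance $O(\delta^{-1/2})$.

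The tree $\tau$ has $k-1-\sum_v(d_v-2)$ internal vertices. We match their edge variables with copies of $\bm Y$ and bound all unmatched terms by their means. Since $\sum_v(d_v+1)\le3k$, we obtain
\[
\E|\bm R_\tau-\bm R^\circ|\lesssim\frac k{\sqrt\delta}+\frac1\delta\sum_{v\text{ internal}}(d_v-2)+\frac1{\sqrt\delta}\sum_{v\text{ prime}}\frac{\Occ'_{\theta_v}(t)}{\Occ_{\theta_v}(t)} .
\]
By Corollary~\ref{cor:count}, the right side has expectation $\lesssim k\sqrt\eta/\delta=\sigma\sqrt{k\eta}$. Finally, $\|\nabla^j(g_\tau-g^\circ)\|_\infty\le\|\nabla^{j+1}g\|_\infty\,\E|\bm R_\tau-\bm R^\circ|$, and Lemma~\ref{lem:smooth} applies.
\end{proof}

\begin{proposition}\label{prop:cond}
Let $k\ge8$ and $\delta=k/n\le\delta_0$, and let $E$ be an event determined by $\bm\tau$.
\begin{enumerate}[(i)]
\item We have $|\PP_{z,k}(E\mid\bm N=n)-\PP_{z,k}(E)|\lesssim\sqrt{k\eta}$ and $\PP_{z,k}(E\mid\bm N=n)\lesssim\PP_{z,k}(E)$.
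\item If $k\to\infty$, $k/n\to0$ and $\PP_{z,k}(E)$ is bounded away from $0$, then $\liminf\PP_{z,k}(E\mid\bm N=n)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditional law of $\bm\tau$ has density $g_{\bm\tau}(n)/\E g_{\bm\tau}(n)$, and $\E g_{\bm\tau}(n)\asymp1/\sigma$ by Lemma~\ref{lem:size}. So (i) follows from Lemma~\ref{lem:couple}.

For (ii), Lemma~\ref{lem:size} shows that $(\bm N-n)/\sigma$ is tight. A sum of $k$ copies of $\bm Y$ has variance $O(\sigma^2)$, so $(n-k-\bm R_{\bm\tau}-k\E\bm Y)/\sigma$ is tight too. Choose $A$ such that this variable lies outside $[-A,A]$ with probability at most $\PP_{z,k}(E)/2$. Then \eqref{eq:R} and Lemma~\ref{lem:smooth} bound $\sigma\,\PP_{z,k}(E,\bm N=n)$ away from $0$.
\end{proof}

\section{Comparison with signed binary trees}\label{sec:binary}

\subsection{A polymer representation}

A \emph{signed binary tree} $B$ is a substitution tree with labels in $\{12,21\}$. A \emph{polymer} of $B$ is a connected set $K$ of at least two internal vertices. Performing the substitutions inside $K$ gives a separable permutation $\theta_K$ of size $|K|+1$. Given weights $\zeta(K)$, the \emph{partition function} is
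\[
Z(B)=\sum_{\mathcal K}\prod_{K\in\mathcal K}\zeta(K),
\]
where $\mathcal K$ ranges over all families of pairwise disjoint polymers, including the empty family.

Let $r(\theta)$ be the number of signed binary trees representing $\theta$. Let $\Lambda^{[j]}_\theta$ be $\Lambda_\theta$ if $|\theta|\le j$, and $\Lambda_\theta-\Occ_\theta$ otherwise. For $j\in\{3,4\}$, let $Z_j$ be the partition function with weights
\begin{equation}\label{eq:zeta}
\zeta(K)=\frac{\eps^{|K|-1}\,\Lambda^{[j]}_{\theta_K}(t)}{r(\theta_K)\prod_{v\in K}\Lambda_{\theta_v}(t)} .
\end{equation}
These weights may be negative. A \emph{fork} is a polymer consisting of a vertex and its two children. Let $Z_*$ be obtained from $Z_4$ by adding
\begin{equation}\label{eq:fork}
\eps^2\,\frac{\Lambda_{2413}(t)+\Lambda_{3142}(t)}{(\Lambda_{12}(t)+\Lambda_{21}(t))^3}
\end{equation}
to the weight of every fork.

\begin{lemma}\label{lem:polymer}
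For $j\in\{3,4\}$ and every separable $\pi$ of size $k$,
\[
\sum_{\tau\in\cT_j,\ \perm(\tau)=\pi}W_\tau(z)=\eps^{1-2k}\sum_{B:\,\perm(B)=\pi}Z_j(B)\prod_v\Lambda_{\theta_v}(t).
\]
Moreover, $\sum_{\tau\in\cT_4}W_\tau(z)=\eps^{1-2k}\sum_BZ_*(B)\prod_v\Lambda_{\theta_v}(t)$, where $B$ ranges over all signed binary trees with $k$ leaves.
\end{lemma}

\begin{proof}
In \eqref{eq:W}, expand the factor with exponent $e(\tau)$ as a sum over subsets of edges, and contract the chosen edges. This does not change $\perm(\tau)$. Each contraction merges linear vertices of outdegrees $d_1$ and $d_2$ into one of outdegree $d_1+d_2-1$, with weight $-(1+t)^{-d_1-d_2}$, and removes one factor $T'$.

A linear vertex of outdegree $d$ in the contracted tree can arise from any plane tree with $d$ leaves and no unary vertex. The sum of $(-1)^{\#\text{internal vertices}-1}$ over these trees is $(-1)^d$, because $y=x-y^2/(1-y)$ has the solution $y=x/(1+x)$. So this vertex gets total weight $(-1)^d(1+t)^{-d-1}$. Forgetting which vertices are linear and which are prime, we find that for any $\pi$ the left side is
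\[
\sum_{\tau':\,\perm(\tau')=\pi}\eps^{-|\tau'|}\prod_v\Lambda_{\theta_v}^{[j]}(t),
\]
summed over substitution trees $\tau'$.

If $\pi$ is separable, replace each vertex of outdegree at least $3$ by one of its $r(\theta_v)$ binary representations, sharing the weight equally among them. The replaced vertices become disjoint polymers, and the first identity follows. For the second, the only non-separable labels with nonzero weight are $2413$ and $3142$. Replace such a vertex by a fork, sharing its weight among the eight choices of signs in proportion to $\prod_{v\in K}\Lambda_{\theta_v}(t)$.
\end{proof}

\subsection{Expansion and concentration}

The next lemma is a standard cluster expansion, proved by the inductive method of \cite{Dob}.

\begin{lemma}\label{lem:cluster}
Let $B$ have $k$ leaves, and let real weights satisfy $|\zeta(K)|\le y^{|K|-1}$ with $y\le1/108$. Then $Z(B)>0$ and
\[
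\log Z(B)=\sum_{|K|=2}\zeta(K)+\sum_{|K|=3}\zeta(K)-\frac12\sum_{\substack{|K|=|K'|=2\\K\cap K'\ne\emptyset}}\zeta(K)\zeta(K')+O(ky^3),
\]
with an absolute implied constant. The last sum is over ordered pairs and includes $K=K'$.
\end{lemma}

\begin{proof}
Multiply each $\zeta(K)$ by $u^{|K|-1}$, where $u$ is complex and $|u|\le1/(54y)$. Let $Z_A$ be the partition function restricted to the polymers inside a vertex set $A$. We claim that $|Z_A/Z_{A\setminus v}-1|\le1/2$ for $v\in A$, and in particular that $Z_A\ne0$. We have
\[
Z_A=Z_{A\setminus v}+\sum_{v\in K\subseteq A}u^{|K|-1}\zeta(K)Z_{A\setminus K}.
\]
By induction on $|A|$, $|Z_{A\setminus K}/Z_{A\setminus v}|\le2^{|K|-1}$. A polymer of size $i+1$ containing $v$ is the range of a walk of length $2i$ from $v$, so there are at most $9^i$ of them. The claim follows from $\sum_{i\ge1}(18/54)^i=1/2$.

Thus $\log Z$ is analytic in $u$ on this disc, is real for real $u$, and is bounded by $k$. Its $i$-th Taylor coefficient is therefore at most $k(54y)^i$ in modulus. The displayed sums are the coefficients of $u$ and $u^2$. Now set $u=1$.
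\end{proof}

Given a function $w$ on permutations of sizes $2$ and $3$, put
\begin{equation}\label{eq:Hw}
H_w(B)=\sum_{v\text{ internal}}w(\theta_v)+\sum_{|K|=2}w(\theta_K).
\end{equation}

\begin{lemma}\label{lem:conc}
Let $\bm B$ be a uniform binary tree with $k$ leaves and i.i.d.\ signs. For all real $u$,
\[
\E\exp\big(u(H_w(\bm B)-\E H_w(\bm B))\big)\le\exp\big(Cu^2k\|w\|_\infty^2\big),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Start from a uniform binary tree. Independently at each internal vertex, choose the sign and exchange the two subtrees with probability $1/2$. The result has the law of $\bm B$. Given the initial tree, $H_w$ is a function of $k-1$ independent choices, each affecting at most four terms. Its conditional mean does not depend on the initial tree. The bounded differences inequality \cite{McD} gives the result.
\end{proof}

\section{Classes with finite variance}\label{sec:general}

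We now prove Theorem~\ref{thm:general}. In this section $\delta=k/n$, so that $p_{n,k}=p(t)$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
We may assume that $k\eta$ is smaller than a suitable constant. In particular $\delta\le\eta\le\delta_0$. By Proposition~\ref{prop:cond} and Corollary~\ref{cor:count}, the law of $\bm\pi_{n,k}$ is within $O(\sqrt{k\eta})$ of the law of $\bm\pi$ under $\PP_{z,k}(\,\cdot\mid\bm\tau\in\cT_3)$. Trees in $\cT_3$ give separable permutations. By Lemma~\ref{lem:polymer}, the latter law is that of $\perm(\bm B)$ after weighting by $Z_3(\bm B)$, where $\bm B$ has i.i.d.\ signs of parameter $p(t)$.

We have $\Lambda_{12}(t),\Lambda_{21}(t)\ge(1+\kappa)^{-3}$. For $|K|=2$, this gives $|\zeta(K)|\lesssim s(1+\cS'''(t))\lesssim\sqrt\eta$, by the term $d=2$ of \eqref{eq:der}. For $|K|\ge3$ we have $|\zeta(K)|\le(C\eps)^{|K|-1}$. So Lemma~\ref{lem:cluster} applies with $y\asymp\sqrt\eta$, and
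\[
\log Z_3=H_w+O(k\eta)\qquad\text{for some $w$ with }\|w\|_\infty\lesssim\sqrt\eta .
\]
By Lemma~\ref{lem:conc}, $\E|Z_3e^{-\E H_w}-1|\lesssim\sqrt{k\eta}$. Hence $\E|Z_3/\E Z_3-1|\lesssim\sqrt{k\eta}$, which proves the first bound. The second follows because two i.i.d.\ sequences of $k-1$ signs, with parameters $p$ and $p'$, are at total variation distance $O(\sqrt k\,|p-p'|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
If $\cS=\emptyset$, the equivalence is trivial. The last sentence then follows from Theorem~\ref{thm:profile}, whose proof does not use (ii) or (iii). So assume that $\cS\neq\emptyset$, and recall that $\gamma=\gamma(\delta)\gtrsim\delta$. It suffices to prove the equivalence, since $\bm\beta_k^{(p)}$ is separable.

Let $\bm M$ count the vertices of $\bm\tau$ with a non-separable label. Then $\bm\pi$ is separable if and only if $\bm M=0$. Non-separability is witnessed by four points, so for $r\le r'$,
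\[
(r/r')^4\,\PP(\bm\alpha^{r'}\text{ not separable})\le\PP(\bm\alpha^r\text{ not separable})\le\PP(\bm\alpha^{r'}\text{ not separable}).
\]
Together with Lemma~\ref{lem:count} and \eqref{eq:thin}, this gives
\begin{equation}\label{eq:EM}
\E_{z,j}\bm M\lesssim j\gamma\qquad\text{for all }j\ge1 .
\end{equation}
If $k\gamma\to0$, then $\delta\to0$, and Proposition~\ref{prop:cond}(i) shows that $\bm\pi_{n,k}$ is separable with high probability.

Conversely, suppose that $k\gamma$ is bounded away from $0$ along a subsequence. Replacing $k$ by $\min(k,\lfloor\sqrt n\rfloor)$ preserves this and can only increase the probability of being separable. We then have $\delta\to0$, hence $\gamma\le\eta\to0$ and $k\to\infty$. By Markov's inequality for the second factorial moment,
\[
\frac k\delta\sum_\alpha\kappa^{|\alpha|}\,\PP\big(|\bm\alpha^{s/\kappa}|>c_0\sqrt k\big)\lesssim\sum_{|\alpha|>c_0\sqrt k}\kappa^{|\alpha|}|\alpha|^2\longrightarrow0 .
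\]
So the lower bound in Lemma~\ref{lem:count} gives $\E_{z,k}\bm M\gtrsim k\gamma$ for large $n$.

For the second moment, distinguish a vertex counted by $\bm M$ and cut there, as in Lemma~\ref{lem:count}. Regard the hole in the part containing the root as a marked leaf. This part and the subtrees of the active children carry $j_0,\dots,j_d$ marks, with $\sum_ij_i=k+1$. Given these numbers and the label, the pieces have laws $\PP_{z,j_i}$. The other vertices counted by $\bm M$ are exactly those counted in the pieces. By \eqref{eq:EM}, it follows that $\E_{z,k}[\bm M(\bm M-1)]\lesssim k\gamma\,\E_{z,k}\bm M$. Therefore
\[
\PP_{z,k}(\bm M>0)\ge\frac{(\E_{z,k}\bm M)^2}{\E_{z,k}\bm M^2}\gtrsim\frac{k\gamma}{1+k\gamma}.
\]
By Proposition~\ref{prop:cond}(ii), $\bm\pi_{n,k}$ is non-separable with probability bounded away from $0$ along the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(iii)]
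Sufficiency is part (i). For necessity, note that if $\bm\alpha^{\sqrt\delta}$ has at least four points, then four of them chosen uniformly form a uniform $4$-subset of $\alpha$. Also $\PP(\Bin(m,\sqrt\delta)\ge4)\asymp\min(1,m^2\delta)^2$ for $m\ge4$. Hence \eqref{eq:ND} implies $\gamma\asymp\eta$.

If $D_{n,k}\to0$, part (ii) now gives $k\eta\to0$. By part (i), $\dtv(\bm\beta_k^{(p_{n,k})},\bm\beta_k^{(p)})\to0$. The number of ascents of $\perm(B)$ is the number of vertices of $B$ labelled $12$. So the distance between $\Bin(k-1,p_{n,k})$ and $\Bin(k-1,p)$ tends to $0$, which forces $k(p_{n,k}-p)^2\to0$.
\end{proof}

\section{The critical window}\label{sec:window}

From now on $\cS''''(\kappa)<\infty$. Let $\bm B$ be a uniform binary tree with $k$ leaves and i.i.d.\ signs of parameter $p$. We put $\bm\beta=\perm(\bm B)$ and $\omega=k/\sqrt n$.

\subsection{The Gaussian statistic}

Write $m_\theta=\lambda_\theta/\lambda$, $m_+=m_{132}+m_{213}$ and $m_-=m_{231}+m_{312}$. Set
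\begin{align*}
a_1&=\frac{m_{123}+m_+}p-\frac{m_{321}+m_-}q,& a_2&=\frac{m_{123}}{p^2}+\frac{m_{321}}{q^2}-\frac{m_++m_-}{pq},\\
a_+&=\frac{m_{213}-m_{132}}{pq},& a_-&=\frac{m_{231}-m_{312}}{pq}.
\end{align*}
Let $e_{d,i}$ be the probability that the $i$-th leaf of a uniform binary tree with $d$ leaves is a left child, minus the probability that it is a right child. By symmetry, $e_{d,d+1-i}=-e_{d,i}$. Put
\[
\Xi(x)=\frac{x^2}{1+x}\sum_{d\ge2}\Cat_{d-1}\Big(\frac{1-x^2}4\Big)^{d-1}\sum_{i=1}^de_{d,i}^2 .
\]
The constant $a\ge0$ of Theorem~\ref{thm:profile} is defined by
\begin{equation}\label{eq:a}
a^2=\frac\rho\lambda\Big(\frac32\,pq\,a_1^2+p^2q^2a_2^2+a_+^2\,\Xi(q)+a_-^2\,\Xi(p)\Big).
\end{equation}
The last two terms vanish if $\cC$ is invariant under reverse-complement.

We use the statistic \eqref{eq:Hw} with
\[
w(123)=\frac{m_{123}}{p^2},\qquad w(321)=\frac{m_{321}}{q^2},\qquad w(\theta)=\frac{2m_\theta}{pq}\ \text{ for the other $\theta$ of size }3,
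\]
and $w(\theta)=-\Lambda_\theta'(\kappa)/\lambda_\theta$ for $|\theta|=2$. For such $\theta$, double counting gives $\Lambda'_\theta=\sum_{|\theta'|=3}\occ(\theta,\theta')\Lambda_{\theta'}$, so
\begin{equation}\label{eq:w2}
w(12)=-\frac{3m_{123}+2m_++m_-}p,\qquad w(21)=-\frac{3m_{321}+2m_-+m_+}q .
\end{equation}
Let $\bm H=H_w(\bm B)-\E H_w(\bm B)$ and $\bm G=\E[\bm H\mid\bm\beta]$. Thus $\bm G$ is the part of $\bm H$ that can be seen in the permutation.

We need the law of large numbers for fringe subtrees \cite{Fringe}, \cite[Thm.~7.12]{Janson}. It says that the empirical law of the $2k-1$ fringe subtrees of a uniform binary tree converges in probability to the law of the Galton--Watson tree with $0$ or $2$ children, each with probability $1/2$. Copies of a given fringe subtree are disjoint, so the same holds with i.i.d.\ signs. Consequently, the average of any bounded function of the signed fringe subtrees converges in probability. In particular, the number of forks and the number of vertices with two leaf children are both $k/4+o_p(k)$.

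\begin{lemma}\label{lem:CLT}
As $k\to\infty$, $\sqrt{\rho/(\lambda k)}\,\bm G$ converges in law to $a\bm Z$. There is a constant $c_*$ such that, whenever $u=O(k^{-1/2})$,
\[
\log\E\big[e^{u\bm H}\mid\bm\beta\big]=u\bm G+c_*u^2k+o_p(1).
\]
\end{lemma}

\begin{proof}
\emph{Clusters.} A \emph{cluster} $K$ is a maximal connected set of internal vertices of equal sign. Its \emph{exits} are the $d=|K|+1$ children of its vertices that lie outside $K$, read from left to right. Contracting the clusters gives the canonical tree of $\bm\beta$. Hence, given $\bm\beta$, the clusters are independent uniform binary trees with prescribed numbers of exits.

Let $\mathcal B=x+\mathcal B^2$ be the series of binary trees. The expected number of positive clusters with $d$ exits is at most
\[
\frac{\Cat_{d-1}\,p^{d-1}}{\Cat_{k-1}}\,[x^k]\,\mathcal B'(x)\big(x+q\mathcal B(x)^2\big)^d .
\]
The series $x+q\mathcal B^2$ has coefficients $O(4^jj^{-3/2})$ and value $(1+q)/4$ at $1/4$. In a product of $d$ monomials of total degree $j$, one has degree at least $j/d$. Thus $[x^j](x+q\mathcal B^2)^d\lesssim d^{5/2}4^jj^{-3/2}((1+q)/4)^{d-1}$, and the expected number is $\lesssim k\,d^{5/2}(1-q^2)^{d-1}$. The symmetric bound holds for negative clusters.

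Let $J_K\subseteq\{1,\dots,d\}$ index the exits of $K$ that are internal vertices. A positive cluster not containing the root hangs on one of the two sides of a negative vertex. By the fringe law of large numbers, the number of positive clusters with $d$ exits and $J_K=J$, divided by $k$, tends in probability to
\begin{equation}\label{eq:freq}
2q\,\Cat_{d-1}(p/2)^{d-1}\,2^{-d}q^{|J|}.
\end{equation}
Combining this with the tail bound, we see that $k^{-1}\sum_K\varphi(K)$ converges in probability to a constant for every function $\varphi$ of the sign, $d$ and $J_K$ that grows at most polynomially in $d$.

\emph{Decomposition.} Let $w_0$ be obtained from $w$ by averaging the values at $132$ and $213$, and also those at $231$ and $312$. Then $H_{w_0}(\bm B)$ depends only on how many vertices and edges there are with given signs, so it is a function of $\bm\beta$. Moreover,
\[
H_w=H_{w_0}+\sum_K\bm X_K,\qquad
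\bm X_K=a_\pm\sum_{i\in J_K}\big(2\cdot\One[\text{exit $i$ is a left child}]-1\big),
\]
where $\pm$ is the sign of the cluster $K$. Put $\bm x_K=\E[\bm X_K\mid\bm\beta]=a_\pm\sum_{i\in J_K}e_{d,i}$.

Reflect each cluster independently with probability $1/2$, carrying along the subtrees at its exits. This preserves the law of $\bm B$ and the value of $H_{w_0}$, and it multiplies the $\bm x_K$ by independent uniform signs. In particular $\E\sum_K\bm x_K=0$, and $\bm G=H_{w_0}-\E H_{w_0}+\sum_K\bm x_K$.

\emph{The limit law.} For an internal vertex $v$, put $\bm\xi_v=\One[\theta_v=12]-p$, and let $\ell_v$ be its number of leaf children. If $v'$ is the parent of $v$, the term of the polymer $\{v',v\}$ in $H_{w_0}$ is a constant plus
\[
a_1\bm\xi_{v'}+\Big(\frac{m_{123}+m_-}p-\frac{m_{321}+m_+}q\Big)\bm\xi_v+a_2\bm\xi_{v'}\bm\xi_v .
\]
By \eqref{eq:w2}, the middle coefficient plus $w(12)-w(21)$ equals $-2a_1$. Therefore
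\[
H_{w_0}-\E H_{w_0}=-a_1\sum_v\ell_v\bm\xi_v+a_2\sum_{\{v',v\}}\bm\xi_{v'}\bm\xi_v+O(1).
\]
Given the shape of $\bm B$, these terms are bounded, centred and uncorrelated, and their dependency graph has bounded degree. Their sum thus has higher cumulants $O(k)$ \cite{Dep}. Since $\sum_v\ell_v^2=\frac32k+o_p(k)$, the sum divided by $\sqrt k$ is asymptotically Gaussian with variance $\frac32pq\,a_1^2+p^2q^2a_2^2$.

Next, $\sum_ie_{d,i}=0$ gives $\sum_Jq^{|J|}(\sum_{i\in J}e_{d,i})^2=q(1+q)^{d-2}\sum_ie_{d,i}^2$. By \eqref{eq:freq},
\[
\frac1k\sum_K\bm x_K^2\longrightarrow a_+^2\,\Xi(q)+a_-^2\,\Xi(p),\qquad \frac1{k^2}\sum_K\bm x_K^4\longrightarrow0
\]
in probability. Given the tree before the reflections, $k^{-1/2}\sum_K\pm\bm x_K$ has characteristic function $\prod_K\cos(u\bm x_K/\sqrt k)$. It is therefore asymptotically Gaussian with the above variance, and asymptotically independent of $H_{w_0}$. This proves the first claim.

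\emph{The conditional Laplace transform.} Given $\bm\beta$, the $\bm X_K$ are independent and $|\bm X_K|\lesssim|K|$. Hence
\[
\log\E[e^{u\bm H}\mid\bm\beta]=u\bm G+\frac{u^2}2\sum_K\Var(\bm X_K\mid\bm\beta)+O\Big(|u|^3\sum_K|K|^3\Big).
\]
The law of large numbers for clusters applies to both sums and gives the second claim.
\end{proof}

\subsection{The density of the pattern}

Let $L$ be the function on separable permutations of size $k$ defined by
\[
L(\bm\beta)=\exp\big(s_0\bm G-a^2\omega^2/2-b\omega^2\big),\qquad s_0=\sqrt{\rho k/(\lambda n)} .
\]
It depends on $n$ and $k$, but not on $z$.

\begin{proposition}\label{prop:LAN}
Suppose that $k\to\infty$, that $\omega$ is bounded and that $\delta\sim k/n$. Then
\[
\sum_{\pi\text{ separable}}\big|\PP_{z,k}(\bm\pi=\pi)-L(\pi)\,\PP(\bm\beta=\pi)\big|=o(\omega).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:s}, $s\sim s_0$ and $ks^2\sim\rho\omega^2/\lambda$. Put
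\[
\bm V=Z_4(\bm B)\prod_v\frac{\Lambda_{\theta_v}(t)}{\lambda_{\theta_v}},\qquad
\bm V_*=Z_*(\bm B)\prod_v\frac{\Lambda_{\theta_v}(t)}{\lambda_{\theta_v}} .
\]
For separable $\pi$, Lemma~\ref{lem:polymer} gives
\[
\PP_{z,k}(\bm\pi=\pi\mid\bm\tau\in\cT_4)=\PP(\bm\beta=\pi)\,\frac{\E[\bm V\mid\bm\beta=\pi]}{\E\bm V_*}.
\]
By Corollary~\ref{cor:count}, $\PP_{z,k}(\bm\tau\notin\cT_4)=o(\omega^2)$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\E\,\Big|\frac{\E[\bm V\mid\bm\beta]}{\E\bm V_*}-L(\bm\beta)\Big|=o(\omega).
\end{equation}

For $2\le|\theta|\le4$, the function $\Lambda_\theta$ is $C^{4-|\theta|}$ on $[0,\kappa]$. Also $\eps=2\lambda s-\frac12\Lambda'''(\kappa)s^2+o(s^2)$. Hence $\log(\Lambda_{\theta_v}(t)/\lambda_{\theta_v})$ and the weights of polymers of size $2$ or $3$ have expansions to order $s^2$. Their first-order terms are $s\,w(\theta_v)$, $s\,w(\theta_K)$ and $0$ respectively. All weights satisfy $|\zeta(K)|\le(Cs)^{|K|-1}$. By Lemma~\ref{lem:cluster}, uniformly in the tree,
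\[
\log\bm V=sH_w(\bm B)+s^2\bm H_2+o(\omega^2).
\]
Here $\bm H_2$ is a fixed linear combination of the numbers of connected sets of at most three internal vertices with given shape and signs. So $\bm H_2/k$ is bounded, and it converges in probability to a constant.

The expansion of $\log\bm V_*$ has one more term, namely \eqref{eq:fork} times the number of forks. This term is $O(\omega^2)$ and equals
\[
4\lambda^2s^2\,\frac{\lambda_{2413}+\lambda_{3142}}{\lambda^3}\cdot\frac k4+o_p(\omega^2)=b\omega^2+o_p(\omega^2).
\]
After dividing $\bm V$ and $\bm V_*$ by the same deterministic number, we may thus assume that
\[
\bm V=e^{s\bm H+\bm r},\qquad \bm V_*=e^{s\bm H+b\omega^2+\bm r_*},
\]
where $\bm r/\omega^2$ and $\bm r_*/\omega^2$ are uniformly bounded and tend to $0$ in probability. By Lemma~\ref{lem:conc} and Jensen's inequality, $\bm H/\sqrt k$ and $\bm G/\sqrt k$ have bounded exponential moments of every order. Passing to subsequences, we may assume that $\omega$ converges.

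If $\omega\to0$, then $\bm V$ and $\bm V_*$ both equal $1+s\bm H+O(\omega^2)$ in $L^1$. Likewise $L(\bm\beta)=1+s_0\bm G+O(\omega^2)$ in $L^1$. Since $\E\bm H=0$ and $(s-s_0)\E|\bm G|=o(\omega)$, we obtain \eqref{eq:goal}.

If $\omega$ has a positive limit, Lemma~\ref{lem:CLT} and uniform integrability give
\[
\E[\bm V\mid\bm\beta]=e^{s_0\bm G+c_*s^2k}+o(1)\ \text{ in }L^1,\qquad
\E\bm V_*=e^{a^2\omega^2/2+c_*s^2k+b\omega^2}+o(1).
\]
Again \eqref{eq:goal} follows.
\end{proof}

\subsection{Fixing the size}

Proposition~\ref{prop:cond} bounds the effect of conditioning by $O(\omega)$, which is the order of the quantity we want to compute. We improve the bound by using the fact that $L$ does not depend on $z$.

\begin{proposition}\label{prop:fine}
Suppose that $k\to\infty$, that $\omega$ is bounded and that $\delta=k/n$. Uniformly over sets $\mathcal A$ of separable permutations,
\[
\PP(\bm\pi_{n,k}\in\mathcal A)=\PP_{z,k}(\bm\pi\in\mathcal A)+o(\omega).
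\]
\end{proposition}

\begin{proof}
Take any sequence of such sets, and let $E=\{\bm\pi\in\mathcal A\}$. For fixed $h\in\mathbb R$, write $\PP_h=\PP_{z_h,k}$, with $z_h$ as in Lemma~\ref{lem:size}. Constants below may depend on $h$. Proposition~\ref{prop:LAN} gives
\begin{equation}\label{eq:flat}
\PP_h(E)-\PP_0(E)=o(\omega).
\end{equation}
Define
\[
\Gamma_h(m)=\PP_h(E,\bm N=m)-\PP_h(E)\PP_h(\bm N=m)=\E_h\big[(\One_E-\PP_h(E))(g_{\bm\tau}(m)-g^\circ(m))\big],
\]
where $g_\tau$ and $g^\circ$ are taken at $z_h$. Since $k\eta\asymp\omega^2$, Lemma~\ref{lem:couple} gives $|\Gamma_h|\lesssim\omega/\sigma$ and $|\nabla\Gamma_0|\lesssim\omega/\sigma^2$. The measure $\PP_h$ has density $e^{h(\bm N-n)/\sigma}/M_h$ with respect to $\PP_0$, so
\begin{equation}\label{eq:tilt}
e^{h(m-n)/\sigma}\,\Gamma_0(m)=M_h\Big(\Gamma_h(m)+\big(\PP_h(E)-\PP_0(E)\big)\PP_h(\bm N=m)\Big).
\end{equation}
Recall that $M_h$ is bounded and that $\PP_h(\bm N=m)\lesssim1/\sigma$. Taking $h=\pm2$ gives $|\Gamma_0(m)|\lesssim\frac\omega\sigma e^{-2|m-n|/\sigma}$. Summing \eqref{eq:tilt} over $m$, and using $\sum_m\Gamma_h(m)=0$ and \eqref{eq:flat}, gives
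\[
\sum_me^{h(m-n)/\sigma}\,\Gamma_0(m)=o(\omega).
\]

Interpolate $\Gamma_0$ linearly. The functions $x\mapsto\frac\sigma\omega\Gamma_0(n+\sigma x)$ are uniformly Lipschitz and are dominated by $Ce^{-2|x|}$. By the Arzel\`a--Ascoli theorem they are relatively compact. Since $\sigma\to\infty$, the last display shows that the Laplace transform of any limit vanishes on $(-2,2)$. So every limit is zero, and $\Gamma_0(n)=o(\omega/\sigma)$. Dividing by $\PP_0(\bm N=n)\asymp1/\sigma$ completes the proof.
\end{proof}

\subsection{The total variation profile}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
We have $\eta(\delta)\asymp\delta$. Since $p(\cdot)$ is Lipschitz on $[0,\kappa]$, we also have $|p_{n,k}-p|\lesssim\sqrt{k/n}$. Theorem~\ref{thm:general}(i) gives $D_{n,k}\lesssim k/\sqrt n$ for $k\ge8$, and monotonicity covers smaller $k$.

A simple permutation contains $2413$ or $3142$, so $b>0$ if $\cS\neq\emptyset$. If $\cS=\emptyset$, then $a_1=a_\pm=0$ and $a_2=-2\sqrt2$, which gives the positive value of $a$ in Example~\ref{ex:sep}. In both cases $0<\Psi(x)<1$ for $x>0$, and $\Psi(x)\to1$ as $x\to\infty$.

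To prove \eqref{eq:main}, we may assume that $\omega$ converges in $[0,\infty]$. Suppose first that the limit is finite. As $\bm\beta$ is separable, $D_{n,k}$ is the supremum of $\PP(\bm\beta\in\mathcal A)-\PP(\bm\pi_{n,k}\in\mathcal A)$ over sets $\mathcal A$ of separable permutations. Propositions~\ref{prop:LAN} and~\ref{prop:fine} give
\[
D_{n,k}=\E\big(1-L(\bm\beta)\big)_++o(\omega).
\]
By Lemma~\ref{lem:CLT}, $s_0\bm G/\omega$ converges in law to $a\bm Z$. This proves \eqref{eq:main} when $\omega$ has a positive limit. If $\omega\to0$, the bounded exponential moments of $\bm G/\sqrt k$ give
\[
\E(1-L(\bm\beta))_+=\E(-s_0\bm G)_++O(\omega^2)=\frac{a\omega}{\sqrt{2\pi}}+o(\omega)=\Psi(\omega)+o(\omega).
\]
Finally, suppose that $\omega\to\infty$. For each $x>0$, monotonicity gives $\liminf D_{n,k}\ge\lim D_{n,\lfloor x\sqrt n\rfloor}=\Psi(x)$. Letting $x\to\infty$ shows that $D_{n,k}\to1$.
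\end{proof}

\end{document}
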